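\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{times}
\usepackage[left=3.2cm,right=3.2cm,bottom=4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cs}{c_{\mathrm{s}}}

\begin{document}
\title{Bounds on the entanglement entropy of gapped sign-free spin systems in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Whether a spectral gap forces an area law for the entanglement entropy is open in three and more dimensions. We treat translation-invariant, frustration-free spin systems without a sign problem on a torus of arbitrary dimension. The global gap is assumed either to be stable under small perturbations with power-law tails, or to be accompanied by local gaps that close at most polynomially. If one move across the boundary of a box can lead to only polynomially many of its sectors, the ground-state entropy of the box obeys an area law up to one logarithm. Subexponential branching still gives a power saving over the volume. Boxes may be gapless and exponentially degenerate. The main step is a converse to Knabe's finite-size criterion: a local coercivity inequality holds for every translation-invariant dephasing of the ground state.
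\end{abstract}

\section{Introduction}

Let $\psi$ be a unit vector in $\bigotimes_{x\in\Lambda}\mathbb{C}^q$, where $\Lambda$ is a finite lattice, and let $\varrho_A$ be its reduced state on $A\subset\Lambda$. The entanglement between $A$ and its complement is measured by
\begin{equation}
	S(\psi,A):=-\tr\varrho_A\ln\varrho_A .
\end{equation}
This entropy is at most $|A|\ln q$, and most vectors come close to that value when $A$ is the smaller part. According to the area law conjecture, the ground state of a gapped local Hamiltonian has entropy of the order of the boundary of $A$ only~\cite{ECP}.

For chains the conjecture is a theorem of Hastings~\cite{Hastings}, and exponential clustering already suffices~\cite{BH}. Beaud and Warzel~\cite{BW} went beyond ground states and proved a logarithmic bound for all droplet states of the XXZ chain; higher bands were treated in~\cite{AFS}. In two dimensions, Anshu, Arad and Gosset~\cite{AAG} obtained a nearly linear bound for frustration-free systems with a uniform local gap, and a recent preprint~\cite{OAI} derives the area law from the global gap alone. In dimension $d\geqslant3$, the general bounds known to us need an input that directly limits the number of relevant states. This may be a gapped path to a state with an area law~\cite{MAVV}, a sequence of compatible gapped systems~\cite{Cho}, local topological order~\cite{MZ}, or a bound on the density of states or the heat capacity~\cite{Masanes,BC,GA}.

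The present paper gives a bound in every dimension without such an input, for a restricted class of Hamiltonians. As in~\cite{BW}, the argument consists of a spectral estimate in configuration space followed by a counting step. Here the spectral estimate shows that a typical configuration can be reached, from a nearly independent one, by a bounded number of local moves per site.

\subsection{Sign-free Hamiltonians and their sectors}

Throughout, $\Lambda=(\mathbb{Z}/L\mathbb{Z})^d$ and $N=L^d$. Distances refer to the maximum norm, $Q_r(x)$ is the set of sites within distance $r$ of $x$, and $\partial A$ is the set of nearest-neighbor pairs with exactly one site in $A$. Fix $1\leqslant\ell<L$ and call $b_x=x+\{0,\dots,\ell\}^d$ the \emph{block} at $x$. We consider
\begin{equation}
	H_A:=\sum_{x:\,b_x\subset A}h_x ,\qquad A\subset\Lambda,
\end{equation}
where $h_x$ is the translate to $b_x$ of a fixed matrix $0\leqslant h\leqslant1$. We assume frustration-freeness, $\ker H_\Lambda\neq\{0\}$, and write $P_A$ for the orthogonal projection onto $\ker H_A$.

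We also assume that $h$ is \emph{sign-free}, by which we mean that $\ker h$ has a basis of vectors with pairwise disjoint supports in the product basis. By the Perron--Frobenius theorem, this holds whenever the off-diagonal entries of $h$ are non-positive~\cite{BT}. In particular it holds for Hamiltonians of Rokhsar--Kivelson type~\cite{RK}. Complex amplitudes are allowed.

A \emph{move} at $x$ replaces the pattern of a configuration $\sigma\in\{1,\dots,q\}^\Lambda$ on $b_x$ by a pattern in the support of the same basis vector. Two patterns on $A$ lie in the same \emph{sector} of $A$ if they are connected by moves whose blocks are contained in $A$. These are the Krylov sectors familiar from Hilbert space fragmentation~\cite{MM}. We write $\alpha_A(\sigma)$ for the sector of the restriction $\sigma_A$.

The conditions $h_x\psi=0$ prescribe the ratio of the amplitudes along each move. Hence $\ker H_\Lambda$ has a basis of vectors each of which is supported on one full sector of $\Lambda$. We fix such a unit vector $\Omega$, denote its support by $\X$, and assume that $\X$ is translation invariant. This is automatic if the ground state is unique. The probability measure $\mu(\sigma):=|\Omega(\sigma)|^2$ is then translation invariant. Expectations $\E$ and Shannon entropies $\sH$ refer to $\sigma\sim\mu$.

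\begin{proposition}\label{prop:basic}
	For every $A\subset\Lambda$:
	\begin{enumerate}[label=(\roman*)]
		\item Given $\alpha_A$, the patterns $\sigma_A$ and $\sigma_{A^c}$ are independent, and $P_A(g\Omega)=\E[g\,|\,\alpha_A,\sigma_{A^c}]\,\Omega$ for all functions $g$ on $\X$.
		\item $S(\Omega,A)\leqslant\sH(\alpha_A)$.
	\end{enumerate}
\end{proposition}
\begin{proof}
	The amplitude ratios within a sector $\alpha$ of $A$ do not depend on $\sigma_{A^c}$. Therefore $\Omega=\sum_\alpha\varphi_\alpha\otimes\chi_\alpha$, where $\varphi_\alpha$ is the normalized ground state of $H_A$ with support $\alpha$. This gives (i). Pinching $\varrho_A$ with respect to the sectors does not decrease its entropy, and the result has eigenvalues $\|\chi_\alpha\|^2=\mu(\alpha_A=\alpha)$. This gives (ii).
\end{proof}

Only moves whose block meets both $A$ and $A^c$ can change $\alpha_A$. The \emph{branching number} $\beta(A)\geqslant1$ is the maximum, over sectors $\alpha$ and positions $x$, of the number of values $\alpha_A(\sigma')$, where $\sigma'$ arises by a move at $x$ from some $\sigma\in\X$ with $\alpha_A(\sigma)=\alpha$. Two chains illustrate these notions.
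\medskip

\noindent\textbf{Ferromagnetic XXZ chain.} After a telescoping term is added, the bond interaction has rank one and the moves exchange neighboring spins. The sector of an interval is its number of down spins, so $\beta\leqslant3$. There are only linearly many sectors, and Proposition~\ref{prop:basic} gives a logarithmic bound with no spectral input.
\medskip

\noindent\textbf{Colored Motzkin chain.} The letters are a blank and brackets of several colors. A move exchanges a bracket with a blank, or turns two blanks into a matched pair and back. The sector of an interval is its string of unmatched brackets, and $\beta$ is again bounded. However, the number of sectors is now exponential. With suitable boundary terms the entropy grows like $\sqrt L$~\cite{MS}, and even linearly after a deformation~\cite{ZAK}. These chains are gapless. Bounded branching by itself thus places no restriction on the entropy.

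\subsection{Main result}

We use three hypotheses, with constants $\gamma,\cs,p,\beta_0>0$ and $0<\nu<1$.
\begin{itemize}
	\item[(G)] $H_\Lambda\geqslant\gamma(1-P_\Lambda)$.
	\item[(S)] $H_\Lambda\geqslant\cs\,r^{-p}\sum_{x\in\Lambda}\bigl(1-P_{Q_r(x)}\bigr)$ for all integers $r\geqslant1$.
	\item[(B)] $\ln\beta(B)\leqslant\beta_0R^{\nu}$ for all boxes $B\subset\Lambda$ with sides at most $R$.
\end{itemize}
Hypothesis (G) is the global gap. The exponent $p$ in (S) may be arbitrarily large.
\begin{remark}
	Each of the following conditions implies (S).

	(a) \emph{Polynomial local gaps.} If $H_{Q_r(x)}\geqslant c\,r^{-p'}(1-P_{Q_r(x)})$ for all $r$, then summation over $x$ gives (S) with $p=p'+d$.

	(b) \emph{Stability.} Suppose that the lowest eigenvalue of $H_\Lambda+\sum_xV_x$ is simple for every $r$ and all translates $V_x=V_x^*$ supported in $Q_r(x)$ with norm at most $\cs r^{-p}$. Take $V_x=-t\cs r^{-p}(1-P_{Q_r(x)})$ with $t\in[0,1]$. Zero is an eigenvalue for all $t$, and it is the lowest one at $t=0$. Since the lowest eigenvalue stays simple, it remains zero up to $t=1$.
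\end{remark}

\begin{theorem}\label{thm:main}
	Let $d\geqslant1$ and assume \textnormal{(G)}, \textnormal{(S)} and \textnormal{(B)}. Then there is $C<\infty$, depending only on $d,q,\ell$ and the constants in these hypotheses, such that
	\begin{equation}\label{eq:main}
		S(\Omega,A)\leqslant\sH(\alpha_A)\leqslant C\,|\partial A|\,\ln\bigl(2\,|\partial A|\,\beta(A)\bigr)
	\end{equation}
	for all $L$ and all $\emptyset\neq A\subsetneq\Lambda$.
\end{theorem}
\noindent Some remarks on the scope of this statement are in order.
\begin{enumerate}
	\item For a cube of side $R\geqslant2$ the bound is $CR^{d-1}\ln R$ if the branching is polynomial, and $CR^{d-1+\nu}$ in general.
	\item For $d\leqslant2$ and a unique ground state, stronger bounds on $S(\Omega,A)$ are in~\cite{Hastings,OAI}. The point is $d\geqslant3$, where, to our knowledge, not even a subvolume bound was available under these hypotheses. None of them limits the degeneracy of $H_B$ for a box $B$, and $H_B$ need not have a uniform gap.
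	\item Along a uniformly gapped path of local Hamiltonians with unique ground states, the entropy of a box changes by at most a multiple of its boundary~\cite{MAVV}. The bound for boxes therefore extends to the whole phase of $H_\Lambda$, including frustrated Hamiltonians with a sign problem.
	\item By monotonicity, \eqref{eq:main} also bounds the R\'enyi entropies of order above one. Below order one, gapped ground states can have a volume law~\cite{Kuwahara}.
	\item The theorem does not settle the area law conjecture. The proof uses frustration-freeness, the sign-free structure, translation invariance, (S) and (B), and we could not remove any of them. It also loses a logarithm, because the counting step records the order of the moves at the boundary.
\end{enumerate}

The spectral estimate behind Theorem~\ref{thm:main} does not need (B). Put
\begin{equation}
	k_x:=1-P_{b_x},\qquad\cL_W:=\sum_{x\in W}k_x\quad(W\subset\Lambda),\qquad\cL:=\cL_\Lambda .
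\end{equation}
A \emph{dephasing} of $\Omega$ is a state $\tau(\sigma,\sigma')=\Omega(\sigma)\overline{\Omega(\sigma')}\,\kappa(\sigma,\sigma')$, where $\kappa$ is a real, positive semidefinite, translation-invariant kernel on $\X$ with unit diagonal. Its energy density is $\eps:=\tr(\tau k_0)$.

\begin{theorem}\label{thm:coercive}
	Assume \textnormal{(G)} and \textnormal{(S)}. For every $C_0\geqslant1$ there are $\eta\in(0,1)$ and $C_1<\infty$, depending only on $C_0,d,q,\ell,\gamma,\cs,p$, with the following property. If $\tau$ is a dephasing of $\Omega$ with $0<\eps\leqslant\frac12$ and $L\geqslant4C_1\ln^2(1/\eps)$, then
	\begin{equation}\label{eq:coercive}
		\tr\bigl(\tau\,\cL_W^2\bigr)\geqslant\eta\,\tr\bigl(\tau\,\cL_W\bigr)
	\end{equation}
	for some cube $W$ whose side $K$ satisfies $C_0/\eta\leqslant K\leqslant C_1\ln^2(1/\eps)$.
\end{theorem}
\noindent We add two comments on the method and its sources.
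\begin{enumerate}
	\item Knabe's criterion~\cite{Knabe} deduces a global gap from the operator inequality $\cL_W^2\geqslant\eta\cL_W$ with $\eta$ large compared to $1/K$. Theorem~\ref{thm:coercive} goes in the opposite direction, for expectation values. Its proof compares two facts about the Gram matrix of the slow local modes that would exist if \eqref{eq:coercive} failed. Finite local dimension forces this matrix to have approximately low rank, while the gap forces it to be approximately deterministic. The first fact adapts the entropy method for harmonic functions~\cite{KV,BDKY}.
	\item The two-dimensional proof in~\cite{OAI} starts from a filter that varies slowly over a distance $R$. The energy cost of such a filter is of order $R^{d-2}$, which exceeds the gap when $d\geqslant3$. Our filters are the optimal channels of rate--distortion theory~\cite{Blahut}, and their cost is of the same order. Theorem~\ref{thm:coercive} allows us to remove this cost by a diffusion lasting only a time of order $\ln R$.
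\end{enumerate}

\section{The model and its properties}

Unless stated otherwise, $C$ denotes finite constants that depend only on $d,q,\ell,\gamma,\cs,p$ and may change from line to line.

\subsection{Stochastic formulation}

The map $g\mapsto g\Omega$ identifies $L^2(\X,\mu)$ with the span of the configurations in $\X$. We also allow $g$ to take values in a Euclidean space. Then $|g(\sigma)|$ is the Euclidean norm, which for matrices is the Hilbert--Schmidt norm, and $\|g\|^2=\langle g,g\rangle=\E|g|^2$ and $\Var g=\|g-\E g\|^2$.

By Proposition~\ref{prop:basic}, $P_A$ becomes a conditional expectation. It is a $\mu$-reversible Markov kernel that reads and changes only the sites in $A$. In particular, $P_A$ and $P_{A'}$ commute if $A\cap A'=\emptyset$, and $P_{A'}P_A=P_{A'}$ if $A\subset A'$. Since $h_x\leqslant k_x$, hypotheses (G) and (S) imply
\begin{equation}\label{eq:poincare}
	\gamma\Var g\leqslant\langle g,\cL g\rangle,\qquad
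	\sum_{x}\bigl\|(1-P_{Q_r(x)})g\bigr\|^2\leqslant Cr^p\langle g,\cL g\rangle .
\end{equation}

The semigroup $e^{-t\cL_W}$ describes the following \emph{$W$-dynamics}. Each $x\in W$ has a Poisson clock of rate one. When it rings, the pattern on $b_x$ is resampled according to $P_{b_x}$, using an independent uniform mark. Given the rings, the evolution is a product of the kernels $P_{b_x}$ and so preserves $\mu$. For the stationary process,
\begin{equation}\label{eq:displacement}
	\E|g(\sigma_t)-g(\sigma_0)|^2=2\bigl\langle g,(1-e^{-t\cL_W})g\bigr\rangle\leqslant2t\,\langle g,\cL_Wg\rangle .
\end{equation}

A dephasing can be written as $\kappa(\sigma,\sigma')=\Phi(\sigma)\cdot\Phi(\sigma')$ with a function $\Phi$ whose values are unit vectors. Then $\tr(\tau\cL_W^2)=\|\cL_W\Phi\|^2$. Translation invariance and \eqref{eq:poincare} give, for all $x$,
\begin{equation}\label{eq:energy}
	\|k_x\Phi\|^2=\eps,\qquad\bigl\|(1-P_{Q_r(x)})\Phi\bigr\|^2\leqslant Cr^p\eps .
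\end{equation}
For a cube $W$ of side $K\leqslant L/2$ we also have
\begin{equation}\label{eq:overlap}
	\frac{\|\cL_W\Phi\|^2}{|W|}=\sum_y\phi_K(y)\,\langle k_0\Phi,k_y\Phi\rangle,\qquad
	\phi_K(y):=\prod_{i=1}^d\Bigl(1-\frac{|y_i|}{K}\Bigr)_+ .
\end{equation}
Whenever $b_0\cap b_y=\emptyset$, the inner product equals $\|k_0k_y\Phi\|^2$ and is non-negative.

\subsection{Propagation estimates}

Fix $U\subset\Lambda$ and a time interval, and go through the rings in chronological order. Starting from $U$, add the block of each ring that meets the set built so far. These rings, and the final set, form the \emph{forward cone} of $U$. Reversing the order defines the \emph{backward cone}.

A ring outside the cone has its block disjoint from $U$ and from the blocks of all cone rings met before it. Its update therefore commutes with theirs. In particular, the final pattern on $U$ depends only on the initial pattern, the rings and the marks in the backward cone. By Lemma~\ref{lem:cone}, cones grow at a bounded speed $v$.

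A \emph{channel} is a finite family $f=(f_w)$ of strictly positive functions on $\X$ with $\sum_wf_w=1$. It defines a pair $(\sigma,w)$ with joint law $\mu(\sigma)f_w(\sigma)$, whose mutual information we denote by $I(f)$. We call $f$ \emph{covariant} if translations permute the functions $f_w$. In that case $\Phi=(\sqrt{f_w})_w$ defines a dephasing, with energy density $\eps(f)$. We call $f$ \emph{$\lambda$-Lipschitz} if a single move changes each $\ln f_w$ by at most $\lambda$. The functions $f_w^t:=e^{-t\cL}f_w$ again form a channel, which is covariant if $f$ is.

\begin{lemma}\label{lem:lipschitz}
	There is $C\geqslant1$ such that, if $f$ is $\lambda$-Lipschitz, then $f^t$ is $C\lambda(1+t)^{d+1}$-Lipschitz whenever this number is at most $\frac12$.
\end{lemma}
\begin{proof}
	Fix $w$ and write $g_t=f_w^t$. By continuity, it suffices to prove the bound at time $t$ under the assumption that a move changes $g_s$ by a factor of at most $2$ for all $s\leqslant t$.

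	Let $\sigma,\sigma'$ differ by a move at $x$, and run the $\Lambda$-dynamics from both with the same rings and marks. Let $n$ be the number of rings in the forward cone of $b_x$. The other updates can be performed first, and they commute with the move at $x$. Hence $\sigma_t$ and $\sigma_t'$ are connected by at most $2n+1$ moves, so that $g_0(\sigma_t')\geqslant e^{-\lambda(2n+1)}g_0(\sigma_t)$. Let $\widetilde\E$ be the expectation over rings and marks with the weight $g_0(\sigma_t)/g_t(\sigma)$. Jensen's inequality yields
	\begin{equation*}
		\ln g_t(\sigma')-\ln g_t(\sigma)\geqslant-\lambda\,\widetilde\E(2n+1).
	\end{equation*}
	The weight is the final value of the martingale $g_{t-s}(\sigma_s)/g_t(\sigma)$. It therefore multiplies the intensity of a marked ring at time $s$ by the ratio of the values of $g_{t-s}$ after and before the update~\cite{Bremaud}. This ratio is at most $2$, so the rings can be realized as a subset of Poisson rings of rate $2$~\cite{BM}. Adding rings can only increase $n$. Lemma~\ref{lem:cone} and the Cauchy--Schwarz inequality then give $\widetilde\E\,n\leqslant C(1+t)^{d+1}$.
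\end{proof}

\section{Entanglement bounds on gapped states}

\subsection{Local coercivity from the global gap}

We prove Theorem~\ref{thm:coercive} by contradiction. Let $\Phi$ represent the dephasing $\tau$, and suppose that
\begin{equation}\label{eq:harmonic}
	\|\cL_W\Phi\|^2\leqslant\eta\,|W|\,\eps\qquad\text{for all cubes $W$ of side $K_1$, $2K_1$ or $K_2$.}
\end{equation}
The parameters $\eta<1$ and $\ell<K_1\leqslant K_2/2\leqslant L/8$ will be chosen at the end. In this subsection, the constants $C$ do not depend on them or on any other auxiliary parameter.

Fix a cube $W_2$ of side $K_2$ and define the \emph{local modes}
\begin{equation}
	F_x=F_x(t):=e^{-t\cL_{W_2}}k_x\Phi,\qquad x\in W_2,\ t\geqslant0 .
\end{equation}
They satisfy $\|F_x\|^2\leqslant\eps$ and $|F_x(\sigma)|\leqslant2$. Let $W_1\subset W_2$ be a cube of side $K_1$ with a corner $z$. Let $Y$ be the set of points of $W_1$ in one residue class modulo $\ell+1$, counted from $z$, and put $n=|Y|$. The blocks at the points of $Y$ are disjoint, and $|W_1|\leqslant Cn$. For $U\subset\Lambda$ consider the $n\times n$ Gram matrices
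\begin{equation}
	\Gamma_U:=\bigl(\E[F_x\cdot F_y\,|\,\sigma_U]\bigr)_{x,y\in Y},\qquad\Gamma:=\E\,\Gamma_U .
\end{equation}
Equivalently, $\Gamma_U=\mathbf{F}_U^*\mathbf{F}_U$. Here $\mathbf{F}_U$ maps the basis vector of $\mathbb{R}^Y$ with index $x$ to $F_x(\sigma_U,\cdot)$, viewed as an element of $L^2(\mu(\cdot\,|\,\sigma_U))$. In particular, $\tr\sqrt{\Gamma_U}$ is the trace norm of $\mathbf{F}_U$.

Apply \eqref{eq:overlap} and \eqref{eq:harmonic} with side $2K_1$. The overlapping blocks contribute at least $-C\eps$, and $\phi_{2K_1}\geqslant2^{-d}$ on $W_1-W_1$. Hence
\begin{equation}\label{eq:rowsum}
	\sum_{y\in Y}\|k_xk_y\Phi\|^2\leqslant C\eps\quad(x\in Y),\qquad\text{and therefore}\qquad\Gamma\leqslant C\eps .
\end{equation}
The second inequality follows from the first at $t=0$ by the row-sum bound. It persists for $t>0$ because $e^{-t\cL_{W_2}}$ is a contraction.

The first lemma says that the conditional Gram matrix has approximately low rank. It does not use the gap.

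\begin{lemma}\label{lem:rank}
	For all $t_*\geqslant1$ and $\delta\in(0,1)$ there is $\eta_0>0$ with the following property. If $\eta\leqslant\eta_0$, then there is $r_0=r_0(t_*,\delta,K_1)$ such that \eqref{eq:harmonic} implies
	\begin{equation*}
		\E\tr\sqrt{\Gamma_U}\leqslant\delta\,n\sqrt\eps\qquad\text{for all $t\in[0,t_*]$ and all $U\supset Q_{r_0}(z)$.}
	\end{equation*}
\end{lemma}
\begin{proof}
	Let $\theta\in(0,\frac12]$ and $s_*>1$, and let $\overline W_1$ be the union of the blocks at the points of $W_1$.

	\emph{Step 1: a time of small entropy production.} Let $p_s(\sigma,\zeta)$ be the transition probabilities of the $W_1$-dynamics, and let $\mathfrak h(s)=-\E\sum_\zeta p_s(\sigma,\zeta)\ln p_s(\sigma,\zeta)$. Then $0\leqslant\mathfrak h(s)\leqslant|\overline W_1|\ln q\leqslant Cn$. Let $\sigma^x$ be drawn from $P_{b_x}(\sigma,\cdot)$. Differentiating and using $(a-b)(\ln a-\ln b)\geqslant4(\sqrt a-\sqrt b)^2$, we get
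	\begin{equation*}
		\mathfrak h'(s)\geqslant2\sum_{x\in W_1}d_x(s),\qquad
		d_x(s):=\E\sum_\zeta\Bigl(\sqrt{p_s(\sigma,\zeta)}-\sqrt{p_s(\sigma^x,\zeta)}\Bigr)^2 .
	\end{equation*}
	Since $\int_1^{s_*}\mathfrak h'\leqslant Cn$, we can fix $s\in[1,s_*]$ with
	\begin{equation}\label{eq:goodtime}
		\sum_{x\in W_1}d_x(s)\leqslant\frac{Cn}{s\ln s_*}.
	\end{equation}

	\emph{Step 2: approximation of the modes.} For $x\in Y$ put
	\begin{equation*}
		D_x:=\prod_{y\in Y\setminus\{x\}}(1-\theta k_y),\qquad g_x:=k_xD_x\,e^{-s\cL_{W_1}}\Phi .
	\end{equation*}
	The projections $k_y$, $y\in Y$, commute. Hence $(1-D_x)^2\leqslant\theta\sum_{y\in Y\setminus\{x\}}k_y$ and
	\begin{equation*}
		k_x\Phi-g_x=k_x(1-D_x)\Phi+D_xk_x(1-e^{-s\cL_{W_1}})\Phi .
	\end{equation*}
	We estimate the first term by \eqref{eq:rowsum}. For the second we use $\cL_{W_1}(1-e^{-s\cL_{W_1}})^2\leqslant s\cL_{W_1}^2$ and \eqref{eq:harmonic}. This gives
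	\begin{equation}\label{eq:approx}
		\sum_{x\in Y}\|k_x\Phi-g_x\|^2\leqslant C(\theta+s_*\eta)\,n\eps .
	\end{equation}
	Moreover, $\sum_{x\in Y}\|g_x\|^2\leqslant\langle\Phi,\cL_{W_1}\Phi\rangle\leqslant Cn\eps$.

	\emph{Step 3: representation by scores.} Starting from a configuration $\sigma'\sim\mu$, resample each block $b_y$, $y\in Y$, independently with probability $\theta$. Then run the $W_1$-dynamics for time $s$, and call the result $\sigma''$. Let $\pi(\sigma',\cdot)$ be its law. Let $\pi_x^1$ and $\pi_x^0$ be its laws given that $b_x$ was, or was not, selected. Thus $\pi=\theta\pi_x^1+(1-\theta)\pi_x^0$. With the score $\xi_x:=(\pi_x^0-\pi_x^1)/\pi$ and the increment $Z:=\Phi(\sigma'')-\Phi(\sigma')$, we have
	\begin{equation*}
		g_x(\sigma')=\E\bigl[\xi_x(\sigma',\sigma'')\,Z\,\big|\,\sigma'\bigr].
	\end{equation*}
	The score depends only on the patterns of $\sigma'$ and $\sigma''$ on $\overline W_1$. From $\pi_x^0+\pi_x^1\leqslant\pi/\theta$ and the joint convexity of $(\sqrt a-\sqrt b)^2$,
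	\begin{equation*}
		\E\,\xi_x^2\leqslant\frac2\theta\,\E\sum_\zeta\Bigl(\sqrt{\pi_x^0(\sigma',\zeta)}-\sqrt{\pi_x^1(\sigma',\zeta)}\Bigr)^2\leqslant\frac2\theta\,d_x(s).
	\end{equation*}
	The selection stage has mean square displacement at most $2\theta n\eps$. Together with \eqref{eq:goodtime} and \eqref{eq:displacement}, this yields
	\begin{equation}\label{eq:scores}
		\sum_{x\in Y}\E\,\xi_x^2\leqslant\frac{Cn}{\theta s\ln s_*},\qquad\E|Z|^2\leqslant Cs\,n\eps .
	\end{equation}

	\emph{Step 4: factorization.} Now let $\sigma'$ arise from $\sigma$ by the $W_2$-dynamics run for time $t$. Then $e^{-t\cL_{W_2}}g_x=\E[\xi_xZ\,|\,\sigma]$. Let $\mathcal A$ be the event that the backward cone of $\overline W_1$ during this first stage stays in $Q_{r_0}(z)$. Since $\mathcal A$ depends only on the rings,
	\begin{equation}\label{eq:badcone}
		\bigl\|\E[1_{\mathcal A^c}\,\xi_xZ\,|\,\sigma]\bigr\|\leqslant\mathbb{P}(\mathcal A^c)\,\|g_x\| .
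	\end{equation}
	Let $\Xi$ denote all rings, marks and selections; it is independent of $\sigma$. For $U\supset Q_{r_0}(z)$, the variable $1_{\mathcal A}\xi_x$ is a function of $\sigma_U$ and $\Xi$. For fixed $\sigma_U$, the map that sends the basis vector with index $x$ to $\E[1_{\mathcal A}\xi_xZ\,|\,\sigma]$ therefore factors as
	\begin{equation*}
		\mathbb{R}^Y\longrightarrow L^2(\Xi)\longrightarrow L^2(\mu(\cdot\,|\,\sigma_U)).
	\end{equation*}
	The first factor sends the basis vector to $1_{\mathcal A}\xi_x$, and the second integrates against $Z$. Their squared Hilbert--Schmidt norms are at most $\sum_x\E[\xi_x^2\,|\,\sigma_U]$ and $\E[|Z|^2\,|\,\sigma_U]$. By \eqref{eq:scores}, the expected trace norm of the product is at most $Cn\sqrt\eps/\sqrt{\theta\ln s_*}$.

	The difference between this map and $\mathbf{F}_U$ has rank at most $n$. Its trace norm is thus at most $\sqrt n$ times its Hilbert--Schmidt norm, which is controlled by \eqref{eq:approx} and \eqref{eq:badcone}. Altogether,
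	\begin{equation*}
		\E\tr\sqrt{\Gamma_U}\leqslant Cn\sqrt\eps\,\Bigl(\sqrt\theta+\frac1{\sqrt{\theta\ln s_*}}+\sqrt{s_*\eta}+\mathbb{P}(\mathcal A^c)\Bigr).
	\end{equation*}
	Choose first $\theta$ small, then $s_*$ large, then $\eta_0$ small, and finally $r_0$ large, using Lemma~\ref{lem:cone}.
\end{proof}

The second lemma says that the Gram matrix of slow modes is approximately deterministic. This is where the gap enters.

\begin{lemma}\label{lem:rigid}
	For all $r_0$ and $\delta\in(0,1)$ there is $m_0$ with the following property. Let $m\geqslant\max\{m_0,\delta^{-1}\ln(4n/\eps)\}$ be an integer such that $Q_{r_0+m^2}(z)\subset W_2$. Then for each $t\geqslant0$ there is $U\supset Q_{r_0}(z)$ with
	\begin{equation*}
		\Var\sqrt{\Gamma_U}\leqslant\frac8\gamma\sum_{x\in Y}\langle F_x,\cL_{W_2}F_x\rangle+32\,\delta\,n\eps .
	\end{equation*}
\end{lemma}
\begin{proof}
	For $0\leqslant j\leqslant m$, the matrices $\Gamma_{Q_{r_0+jm}(z)}$ form a martingale with trace at most $4n$ and expected trace at most $n\eps$. By Lemma~\ref{lem:martingale}, there are two consecutive cubes $U\subset U'$ in this sequence such that $G=\sqrt{\Gamma_U}$ and $G'=\sqrt{\Gamma_{U'}}$ satisfy
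	\begin{equation}\label{eq:stable}
		\|G-G'\|^2\leqslant\delta\,n\eps .
	\end{equation}
	Let $\hat\sigma$ arise from $\sigma$ by the $\Lambda$-dynamics run for time $1/\gamma$. Let $\tilde\sigma$ arise from the same rings and marks, ignoring all blocks that are not contained in $U'$. By \eqref{eq:poincare} and \eqref{eq:displacement},
	\begin{equation}\label{eq:mixing}
		\E|G(\hat\sigma)-G(\sigma)|^2\geqslant2(1-e^{-1})\Var G\geqslant\Var G .
	\end{equation}
	If the backward cone of $U$ stays in $U'$, then $G(\hat\sigma)=G(\tilde\sigma)$. For $m_0$ large, Lemma~\ref{lem:cone} shows that this fails with probability at most $\delta$. Given the rings, both $\hat\sigma$ and $\tilde\sigma$ have law $\mu$. Therefore
	\begin{equation}\label{eq:coupling}
		\E|G(\hat\sigma)-G(\tilde\sigma)|^2\leqslant4\delta\tr\Gamma\leqslant4\delta\,n\eps .
	\end{equation}

	The configurations $\sigma$ and $\tilde\sigma$ agree outside $U'$ and lie in the same sector of $U'$. By Proposition~\ref{prop:basic}, the conditional law of $\sigma_{U'^c}$ depends only on this sector. The operators $\mathbf{F}_{U'}(\sigma)$ and $\mathbf{F}_{U'}(\tilde\sigma)$ therefore map into the same Hilbert space. The Araki--Yamagami inequality \eqref{eq:AY} and \eqref{eq:displacement} now give
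	\begin{equation}\label{eq:slow}
		\E|G'(\tilde\sigma)-G'(\sigma)|^2\leqslant2\sum_{x\in Y}\E|F_x(\tilde\sigma)-F_x(\sigma)|^2\leqslant\frac4\gamma\sum_{x\in Y}\langle F_x,\cL_{W_2}F_x\rangle .
	\end{equation}
	In \eqref{eq:mixing} we pass from $G(\hat\sigma)$ to $G(\sigma)$ via $G(\tilde\sigma)$, $G'(\tilde\sigma)$ and $G'(\sigma)$. By \eqref{eq:stable}, \eqref{eq:coupling} and \eqref{eq:slow},
	\begin{equation*}
		\sqrt{\Var G}\leqslant2\Bigl(\gamma^{-1}\sum_{x\in Y}\langle F_x,\cL_{W_2}F_x\rangle\Bigr)^{1/2}+4\sqrt{\delta n\eps}.
	\end{equation*}
	Squaring proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coercive}]
	Let $t_*\geqslant1$ and $\delta\in(0,1)$, to be fixed below. With $\eta_0$, $r_0$ and $m_0$ from the two lemmas, set
	\begin{equation*}
		\eta=\min\Bigl\{\eta_0,\frac1{4t_*},\frac1{\ell+1}\Bigr\},\qquad
		K_1=\Bigl\lceil\frac{C_0}\eta\Bigr\rceil,\qquad
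		m=\Bigl\lceil\max\Bigl\{m_0,\frac1\delta\ln\frac{4K_1^d}\eps\Bigr\}\Bigr\rceil .
	\end{equation*}
	Let $K_2$ be the smallest multiple of $K_1$ exceeding $2d(r_0+m^2+K_1)/\delta$. Then $K_2\leqslant C_1\ln^2(1/\eps)$ with $C_1$ independent of $\eps$ and $L$. It remains to refute \eqref{eq:harmonic}. We do so by bounding
	\begin{equation*}
		u(t):=\frac1{\eps|W_2|}\sum_{x\in W_2}\|F_x(t)\|^2
	\end{equation*}
	from above and from below.

	\emph{Upper bound.} Tile $W_2$ by cubes $W_1$ and split each of them into its sets $Y$. Lemma~\ref{lem:rigid} applies to all but a fraction $\delta$ of the tiles. For such a tile, let $G=\sqrt{\Gamma_U}$ with $U$ from that lemma. By \eqref{eq:rowsum}, $(\E G)^2\leqslant\E[G^2]=\Gamma\leqslant C\eps$. Lemma~\ref{lem:rank} then gives $|\E G|^2\leqslant C\sqrt\eps\,\tr\E G\leqslant C\delta n\eps$ for $t\leqslant t_*$. Hence
	\begin{equation*}
		\sum_{x\in Y}\|F_x\|^2=\Var G+|\E G|^2\leqslant\frac8\gamma\sum_{x\in Y}\langle F_x,\cL_{W_2}F_x\rangle+C\delta\,n\eps .
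	\end{equation*}
	On the remaining tiles we use $\|F_x\|^2\leqslant\eps$. Summation gives $u\leqslant-(4/\gamma)u'+C\delta$ on $[0,t_*]$. Since $u(0)=1$,
	\begin{equation}\label{eq:upper}
		u(t_*)\leqslant e^{-\gamma t_*/4}+C\delta .
	\end{equation}

	\emph{Lower bound.} From now on $t=t_*$. By \eqref{eq:harmonic},
	\begin{equation}\label{eq:pairing}
		\sum_{x\in W_2}\langle\Phi,F_x\rangle=\bigl\langle\Phi,\cL_{W_2}e^{-t_*\cL_{W_2}}\Phi\bigr\rangle
		\geqslant\eps|W_2|-t_*\|\cL_{W_2}\Phi\|^2\geqslant\tfrac34\,\eps|W_2| .
	\end{equation}
	Fix $x$ and abbreviate $P_r=P_{Q_r(x)}$. We write $F_x$ as the average of $Tk_x\Phi$ over the rings, where $T$ is the corresponding product of the kernels $P_{b_y}$. Let $\rho$ be the least radius such that $Q_\rho(x)$ contains the backward cone of $b_x$. The factors of $T$ outside this cone can be moved to the right of $k_x$, and those inside are absorbed by $P_r$ if $r\geqslant\rho$. Thus $P_rTk_x=0$ for $r\geqslant\rho$. With $r=\lceil vt_*\rceil+\ell$, it follows that
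	\begin{equation*}
		\langle\Phi,F_x\rangle=\bigl\langle(1-P_r)\Phi,F_x\bigr\rangle
		+\E\Bigl[1_{\rho>r}\,\bigl\langle(P_r-P_\rho)\Phi,Tk_x\Phi\bigr\rangle\Bigr],
	\end{equation*}
	where the last expectation is over the rings. For $\rho>r$ we have $\|(P_r-P_\rho)\Phi\|\leqslant\|(1-P_\rho)\Phi\|$. By \eqref{eq:energy} and Lemma~\ref{lem:cone}, the right side is therefore at most $Ct_*^{p/2}\bigl(\sqrt\eps\,\|F_x\|+e^{-t_*}\eps\bigr)$. Summing over $x$ and using \eqref{eq:pairing} and \eqref{eq:upper}, we arrive at
	\begin{equation*}
		\tfrac34\leqslant Ct_*^{p/2}\bigl(e^{-\gamma t_*/8}+e^{-t_*}+\sqrt\delta\bigr).
	\end{equation*}
	This is false if $t_*$ is chosen large and then $\delta$ small.
\end{proof}

\subsection{Decay of information}

For Lipschitz channels, the nonlinear evolution $t\mapsto\sqrt{f^t}$ is locally close to the linear one. This turns Theorem~\ref{thm:coercive} into exponential decay of the energy density.

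\begin{lemma}\label{lem:bochner}
	There is $C_0=C_0(d,\ell)\geqslant1$ with the following property. Suppose that $f^t$ is covariant and $\lambda$-Lipschitz with $\lambda\leqslant1$, and put $\Phi=(\sqrt{f_w^t})_w$ and $\eps=\eps(f^t)$. Then, for every cube $W$ of side $K\leqslant L/2$,
	\begin{equation*}
		\frac{\mathrm d\eps}{\mathrm dt}\leqslant-2\,\frac{\|\cL_W\Phi\|^2}{|W|}+\Bigl(\frac{C_0}K+2\lambda K^d\Bigr)\eps .
	\end{equation*}
\end{lemma}
\begin{proof}
	We have $\mathrm d\eps/\mathrm dt=\sum_yJ_y$, where $J_y$ is the derivative of the functional $f\mapsto\sum_w\|k_0\sqrt{f_w}\|^2$ at $f^t$ in the direction $-k_yf^t$. This functional is an average of terms $(\sqrt a-\sqrt b)^2$ and hence convex. If $b_y\cap b_0=\emptyset$, then $P_{b_y}$ commutes with $P_{b_0}$, and by Jensen's inequality applying $P_{b_y}$ does not increase the functional. So $J_y\leqslant0$ in this case.

	For any $y$, the corresponding derivative of $\Phi_w$ is
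	\begin{equation*}
		-\frac{k_y(\Phi_w^2)}{2\Phi_w}=-k_y\Phi_w+r_{y,w},\qquad
		r_{y,w}(\sigma):=\frac{\E\bigl[(\Phi_w(\sigma^y)-\Phi_w(\sigma))^2\,\big|\,\sigma\bigr]}{2\Phi_w(\sigma)},
	\end{equation*}
	with $\sigma^y$ drawn from $P_{b_y}(\sigma,\cdot)$. The Lipschitz property gives $|\Phi_w(\sigma^y)-\Phi_w(\sigma)|\leqslant\lambda\Phi_w(\sigma)$, whence $\|r_y\|\leqslant\frac\lambda2\sqrt{2\eps}$. Therefore
	\begin{equation*}
		\bigl|J_y+2\langle k_0\Phi,k_y\Phi\rangle\bigr|\leqslant2\lambda\eps,\qquad|J_y|\leqslant4\eps .
	\end{equation*}
	For the boundedly many $y$ with $b_y\cap b_0\neq\emptyset$, we have $1-\phi_K(y)\leqslant d\ell/K$. Consequently $\sum_yJ_y\leqslant\sum_y\phi_K(y)J_y+C_0\eps/K$. The claim follows from \eqref{eq:overlap} and $\sum_y\phi_K(y)=K^d$.
\end{proof}

\begin{proposition}\label{prop:information}
	Assume \textnormal{(G)} and \textnormal{(S)}, and fix $k\geqslant1$. There are $\lambda_0>0$ and $L_0,C_2<\infty$ with the following property. Let $L\geqslant L_0$ and $1/N\leqslant\lambda\leqslant\lambda_0$. Let $\mathcal B$ be a partition of $\Lambda$ into boxes with sides at most $\lambda^{-k}$. Then every covariant $\lambda$-Lipschitz channel satisfies
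	\begin{equation}\label{eq:information}
		I(f)\leqslant C_2\lambda^2N+\sum_{B\in\mathcal B}\sH(\alpha_B).
	\end{equation}
\end{proposition}
\begin{proof}
	In this proof the constants may depend on $k$. Let $\eta$ be given by Theorem~\ref{thm:coercive} for the constant $C_0$ of Lemma~\ref{lem:bochner}, and put $j=kp+8$. Let $T$ be the smaller of $(2j/\eta)\ln(1/\lambda)$ and the first time at which $\eps(f^t)\leqslant\lambda^j$.

	By Lemma~\ref{lem:lipschitz}, $f^t$ is $C\lambda\ln^{d+1}(1/\lambda)$-Lipschitz for $t\leqslant T$, provided $\lambda_0$ is small. For $t<T$, Theorem~\ref{thm:coercive} supplies a cube of side $K\leqslant C\ln^2(1/\lambda)$. Its condition on $L$ holds for $L\geqslant L_0$ because $\lambda\geqslant1/N$. After decreasing $\lambda_0$, Lemma~\ref{lem:bochner} gives $\mathrm d\eps/\mathrm dt\leqslant(-2\eta+\eta+\eta/2)\,\eps$. Since $\eps(f)\leqslant\lambda^2$, we conclude that
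	\begin{equation}\label{eq:decay}
		\eps(f^t)\leqslant\lambda^2e^{-\eta t/2}\quad(t\leqslant T),\qquad\eps(f^T)\leqslant\lambda^j .
	\end{equation}

	The information is lost at the rate
	\begin{equation*}
		-\frac{\mathrm d}{\mathrm dt}I(f^t)=\frac12\sum_{x,w}\E\Bigl[\bigl(f_w^t(\sigma)-f_w^t(\sigma^x)\bigr)\ln\frac{f_w^t(\sigma)}{f_w^t(\sigma^x)}\Bigr]\leqslant CN\eps(f^t),
	\end{equation*}
	because the ratios lie between $\frac12$ and $2$. By \eqref{eq:decay}, $I(f)\leqslant I(f^T)+C\lambda^2N$.

	It remains to bound $I(f^T)$. Let $(\sigma,w)$ be the pair defined by $f^T$, and let $\Phi=(\sqrt{f_w^T})_w$. By Proposition~\ref{prop:basic}, the patterns $\sigma_B$, $B\in\mathcal B$, are independent given all their sectors. The chain rule for mutual information therefore gives
	\begin{equation*}
		I(f^T)\leqslant\sum_{B\in\mathcal B}\sH(\alpha_B)+\sum_{B\in\mathcal B}I\bigl(w;\sigma_B\,\big|\,\alpha_B,\sigma_{B^c}\bigr).
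	\end{equation*}
	Fix $B$ and draw $\sigma'$ from $P_B(\sigma,\cdot)$. The last conditional information equals $\sH(\sigma_B'\,|\,V)-\sH(\sigma_B\,|\,V)$, where $V=(w,\alpha_B,\sigma_{B^c})$. The total variation distance $\vartheta$ between the laws of $(\sigma,w)$ and $(\sigma',w)$ satisfies
	\begin{equation*}
		\vartheta\leqslant\E|\Phi(\sigma)-\Phi(\sigma')|\leqslant\sqrt2\,\|(1-P_B)\Phi\|\leqslant C\lambda^{(j-kp)/2}=C\lambda^4
	\end{equation*}
	by \eqref{eq:energy} and \eqref{eq:decay}. Both laws have the same marginal for $V$. A maximal coupling given $V$ and Fano's inequality bound the entropy difference by $C|B|\sqrt\vartheta\leqslant C|B|\lambda^2$. Summing over $B$ proves \eqref{eq:information}.
\end{proof}

\subsection{Entropy bound}

The term $\sum_B\sH(\alpha_B)$ in \eqref{eq:information} involves the very quantity to be estimated. It will be absorbed, because the boxes can be taken much larger than $1/\lambda$.

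\begin{proof}[Proof of Theorem~\ref{thm:main}]
	The constants may now also depend on $\beta_0$ and $\nu$. The claim is trivial for bounded $L$, so we take $L$ large.

	\emph{Optimal channels.} For $\sigma,w\in\X$, let $\dist(\sigma,w)$ be the least number of moves connecting them. For $a>0$ define
	\begin{equation*}
		\mathcal F(a):=\min\bigl\{I(\sigma;w)+a\,\E\dist(\sigma,w)\bigr\},
	\end{equation*}
	where the minimum is over all joint laws on $\X\times\X$ with $\sigma\sim\mu$. By the Gibbs variational principle, $\mathcal F(a)$ is also the minimum of $-\E\ln\mathcal Z_\pi$ over probability measures $\pi$ on $\X$, where $\mathcal Z_\pi(\sigma)=\sum_w\pi(w)e^{-a\dist(\sigma,w)}$. This expression is convex in $\pi$, so it has a translation-invariant minimizer. For that $\pi$, the minimum defining $\mathcal F(a)$ is attained by
	\begin{equation*}
		f_w(\sigma)=\pi(w)\,e^{-a\dist(\sigma,w)}/\mathcal Z_\pi(\sigma),\qquad w\in\operatorname{supp}\pi .
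	\end{equation*}
	This channel is covariant and $2a$-Lipschitz. Let $I_a$ be its information. Using it as a trial at $a/2$ gives $\mathcal F(a/2)\leqslant\frac12(\mathcal F(a)+I_a)$. In terms of $M(a):=\mathcal F(a)/(aN)$, this reads
	\begin{equation}\label{eq:recursion}
		M(a/2)\leqslant M(a)+\frac{I_a}{aN},\qquad\text{while}\qquad M(a)\leqslant\frac{\ln q}a
	\end{equation}
	follows from the trial $w=\sigma$.

	Let $a_0$ be a small constant, fixed below, and put $a_i=2^{-i}a_0$. Let $a_*$ be the first term of this sequence below $1/N$, and put $M=M(a_*)$. The optimal pair at $a_*$ satisfies
	\begin{equation}\label{eq:transport}
		I(\sigma;w)\leqslant M,\qquad\E\dist(\sigma,w)\leqslant MN .
	\end{equation}

	\emph{Counting sectors.} For every pair $(\sigma,w)$ fix a shortest sequence of moves from $w$ to $\sigma$. Let $\emptyset\neq A\subsetneq\Lambda$. The number $n_\partial$ of blocks that meet both $A$ and $A^c$ is at most $C|\partial A|$. Let $n_A$ be the number of moves of the sequence that take place in such blocks. The other moves leave $\alpha_A$ unchanged. Hence $\alpha_A(\sigma)$ is determined by $w$ and a word of length $n_A$ in an alphabet of $n_\partial\,\beta(A)$ letters. Each letter names the position of a move and the sector that results from it. Since $\sH(n_A)\leqslant1+\E n_A$, we obtain
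	\begin{equation*}
		\sH(\alpha_A)\leqslant I(\sigma;w)+\sH(\alpha_A\,|\,w)\leqslant M+1+\bigl(1+\ln(n_\partial\,\beta(A))\bigr)\,\E n_A .
	\end{equation*}
	The quantities $\sH(\alpha_A)$, $n_\partial$ and $\beta(A)$ do not change when $A$ is translated. By \eqref{eq:transport}, the average of $\E n_A$ over all translates of $A$ is at most $n_\partial M$. Thus
	\begin{equation}\label{eq:counting}
		\sH(\alpha_A)\leqslant C(1+M)\,|\partial A|\,\ln\bigl(2\,|\partial A|\,\beta(A)\bigr),
	\end{equation}
	with $C$ independent of $a_0$.

	\emph{Bound on $M$.} Let $a=a_i>a_*$ and $R=\lceil a^{-2/(1-\nu)}\rceil$. If $L\geqslant2R$, partition $\Lambda$ into boxes with sides between $R$ and $2R$. Then \eqref{eq:counting} and (B) give
	\begin{equation*}
		\sum_{B\in\mathcal B}\sH(\alpha_B)\leqslant C(1+M)\,NR^{\nu-1}\leqslant C(1+M)\,a^2N .
	\end{equation*}
	If $L<2R$, take $\mathcal B=\{\Lambda\}$, for which the sum vanishes. For small $a_0$, Proposition~\ref{prop:information} applies in both cases with $\lambda=2a$ and $k=1+2/(1-\nu)$. It yields $I_a\leqslant C(1+M)\,a^2N$. Inserting this in \eqref{eq:recursion} and summing over $i$, we find
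	\begin{equation*}
		M\leqslant\frac{\ln q}{a_0}+C(1+M)\,a_0 ,
	\end{equation*}
	again with $C$ independent of $a_0$. Since $M$ is finite, the choice $Ca_0\leqslant\frac12$ gives $M\leqslant1+2a_0^{-1}\ln q$. The theorem now follows from \eqref{eq:counting} and Proposition~\ref{prop:basic}.
\end{proof}

\appendix
\section{Cone and matrix estimates}

This appendix contains the two elementary lemmas used above and one quoted inequality.

\begin{lemma}\label{lem:cone}
	There is $v=v(d,\ell)\geqslant1$ with the following property. Consider Poisson clocks of rate at most $2$ on a time interval of length at most $t$, where $t\geqslant1$. For $U\subset\Lambda$ and $\rho\geqslant vt$, the forward or backward cone of $U$ contains a site at distance more than $\rho$ from $U$ with probability at most $|U|e^{-\rho}$.
\end{lemma}
\begin{proof}
	On this event there is a time-ordered sequence of $m=\lceil\rho/\ell\rceil$ rings such that the first block meets $U$ and consecutive blocks overlap. With $D=(2\ell+1)^d$, the expected number of such sequences is at most $|U|(2Dt)^m/m!\leqslant|U|(2eDt/m)^m$. For $v=2\ell De^{\ell+1}$, this is at most $|U|e^{-\ell m}\leqslant|U|e^{-\rho}$.
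\end{proof}

For Hilbert--Schmidt operators $\mathbf{F},\mathbf{F}'$ between the same pair of Hilbert spaces, the inequality of Araki and Yamagami~\cite{AY} states that
\begin{equation}\label{eq:AY}
	\bigl\|\sqrt{\mathbf{F}^*\mathbf{F}}-\sqrt{\mathbf{F}'^*\mathbf{F}'}\bigr\|_{\mathrm{HS}}\leqslant\sqrt2\,\|\mathbf{F}-\mathbf{F}'\|_{\mathrm{HS}} .
\end{equation}

\begin{lemma}\label{lem:martingale}
	Let $\Gamma_0,\dots,\Gamma_m$ be a martingale of positive semidefinite $n\times n$ matrices on a finite probability space. Suppose that $\tr\Gamma_j\leqslant4n$ and $\E\tr\Gamma_j\leqslant n\eps$ with $0<\eps\leqslant1$. Then there is $j<m$ such that
	\begin{equation*}
		\E\bigl|\sqrt{\Gamma_{j+1}}-\sqrt{\Gamma_j}\bigr|^2\leqslant\frac{n\eps}m\ln\frac{4n}\eps .
	\end{equation*}
\end{lemma}
\begin{proof}
	The scalar inequality $a\ln(a/b)-a+b\geqslant(\sqrt a-\sqrt b)^2$, applied in the two eigenbases, gives
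	\begin{equation*}
		\tr\bigl[\Gamma_{j+1}(\ln\Gamma_{j+1}-\ln\Gamma_j)-\Gamma_{j+1}+\Gamma_j\bigr]\geqslant\bigl|\sqrt{\Gamma_{j+1}}-\sqrt{\Gamma_j}\bigr|^2 .
	\end{equation*}
	The left side is finite, because $\ker\Gamma_j\subset\ker\Gamma_{j+1}$ almost surely. By the martingale property, its expectation is the increment of $\E\tr(\Gamma_j\ln\Gamma_j)$. Put $y=\E\tr\Gamma_j$. Then $\E\tr(\Gamma_m\ln\Gamma_m)\leqslant y\ln(4n)$, and $\E\tr(\Gamma_0\ln\Gamma_0)\geqslant y\ln(y/n)$ by Jensen's inequality. The $m$ increments therefore add up to at most $y\ln(4n^2/y)\leqslant n\eps\ln(4n/\eps)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFS} H.~Abdul-Rahman, C.~Fischbacher, G.~Stolz. Entanglement bounds in the XXZ quantum spin chain. \emph{Ann. Henri Poincar\'e} 21, 2020. arXiv:1907.11420.
\bibitem{AAG} A.~Anshu, I.~Arad, D.~Gosset. An area law for 2D frustration-free spin systems. \emph{Proc. 54th ACM Symposium on Theory of Computing}, 2022.
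\bibitem{AY} H.~Araki, S.~Yamagami. An inequality for Hilbert--Schmidt norm. \emph{Commun. Math. Phys.} 81:89--96, 1981.
\bibitem{BW} V.~Beaud, S.~Warzel. Bounds on the entanglement entropy of droplet states in the XXZ spin chain. \emph{J. Math. Phys.} 59:012109, 2018. arXiv:1709.10428.
\bibitem{BDKY} I.~Benjamini, H.~Duminil-Copin, G.~Kozma, A.~Yadin. Disorder, entropy and harmonic functions. \emph{Ann. Probab.} 43:2332--2373, 2015.
\bibitem{Blahut} R.~E.~Blahut. Computation of channel capacity and rate-distortion functions. \emph{IEEE Trans. Inf. Theory} 18:460--473, 1972.
\bibitem{BC} F.~G.~S.~L.~Brand\~ao, M.~Cramer. Entanglement area law from specific heat capacity. \emph{Phys. Rev. B} 92:115134, 2015.
\bibitem{BH} F.~G.~S.~L.~Brand\~ao, M.~Horodecki. Exponential decay of correlations implies area law. \emph{Commun. Math. Phys.} 333:761--798, 2015.
\bibitem{BT} S.~Bravyi, B.~Terhal. Complexity of stoquastic frustration-free Hamiltonians. \emph{SIAM J. Comput.} 39:1462--1485, 2009.
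\bibitem{Bremaud} P.~Br\'emaud. \emph{Point Processes and Queues: Martingale Dynamics}. Springer, 1981.
\bibitem{BM} P.~Br\'emaud, L.~Massouli\'e. Stability of nonlinear Hawkes processes. \emph{Ann. Probab.} 24:1563--1588, 1996.
\bibitem{Cho} J.~Cho. Sufficient condition for entanglement area laws in thermodynamically gapped spin systems. \emph{Phys. Rev. Lett.} 113:197204, 2014.
\bibitem{ECP} J.~Eisert, M.~Cramer, M.~B.~Plenio. Area laws for the entanglement entropy. \emph{Rev. Mod. Phys.} 82:277--306, 2010.
\bibitem{GA} S.~J.~Garratt, D.~A.~Abanin. Quantum matter is weakly entangled at low energies. arXiv:2604.14143, 2026.
\bibitem{Hastings} M.~B.~Hastings. An area law for one-dimensional quantum systems. \emph{J. Stat. Mech.} P08024, 2007.
\bibitem{KV} V.~A.~Kaimanovich, A.~M.~Vershik. Random walks on discrete groups: boundary and entropy. \emph{Ann. Probab.} 11:457--490, 1983.
\bibitem{Knabe} S.~Knabe. Energy gaps and elementary excitations for certain VBS-quantum antiferromagnets. \emph{J. Stat. Phys.} 52:627--638, 1988.
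\bibitem{Kuwahara} T.~Kuwahara. The R\'enyi area law conjecture is false below $\alpha=1$ in high dimensions. arXiv:2610.15199, 2026.
\bibitem{MAVV} M.~Mari\"en, K.~M.~R.~Audenaert, K.~Van Acoleyen, F.~Verstraete. Entanglement rates and the stability of the area law for the entanglement entropy. \emph{Commun. Math. Phys.} 346:35--73, 2016.
\bibitem{Masanes} L.~Masanes. Area law for the entropy of low-energy states. \emph{Phys. Rev. A} 80:052104, 2009.
\bibitem{MZ} S.~Michalakis, J.~P.~Zwolak. Stability of frustration-free Hamiltonians. \emph{Commun. Math. Phys.} 322:277--302, 2013.
\bibitem{MM} S.~Moudgalya, O.~I.~Motrunich. Hilbert space fragmentation and commutant algebras. \emph{Phys. Rev. X} 12:011050, 2022.
\bibitem{MS} R.~Movassagh, P.~W.~Shor. Supercritical entanglement in local systems: counterexample to the area law for quantum matter. \emph{Proc. Natl. Acad. Sci. USA} 113:13278--13282, 2016.
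\bibitem{OAI} OpenAI. A two-dimensional area law from a global spectral gap. Preprint, github.com/openai/math, September 2026.
\bibitem{RK} D.~S.~Rokhsar, S.~A.~Kivelson. Superconductivity and the quantum hard-core dimer gas. \emph{Phys. Rev. Lett.} 61:2376--2379, 1988.
\bibitem{ZAK} Z.~Zhang, A.~Ahmadain, I.~Klich. Novel quantum phase transition from bounded to extensive entanglement. \emph{Proc. Natl. Acad. Sci. USA} 114:5142--5146, 2017.
\end{thebibliography}
\end{document}
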